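# Near-exact trade-off between fidelity and success probability for state protection against strong amplitude damping

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak measurement and measurement reversal protect a qubit against amplitude damping by discarding runs, and the fraction of runs kept vanishes as the fidelity approaches one. We determine how many runs any scheme must discard when the damping strength is $p\ge 1/2$. The scheme may use any number of damped qubits, arbitrary operations before and after the noise, and a classical record. Let $\eta=1-p$. An explicit scheme protects a $d$-level system with success probability $P\ge\eta$ and entanglement infidelity $(1-1/d)(1-\eta/P)$. We prove that no scheme lowers this infidelity by more than a factor $1+\delta$. Here $\delta<0.172$ always, $\delta=O(\eta^d)$ at strong damping, and $\delta=0$ when $1/\eta$ is an integer. The two end points of this curve were known, and the present bound covers the whole range between them. For a qubit at the strongest damping in a recent NMR experiment, it fixes the optimal infidelity to within 0.5% at every success probability.

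## I. Introduction

Energy relaxation limits the storage time of most quantum hardware. General remedies for decoherence include error correction [1], decoherence-free subspaces [2] and dynamical decoupling [3]. When some runs may be discarded, a further option is to filter the state before and after the noise.

The best-known filter against amplitude damping (AD) is a weak measurement (WM) followed, after the noise, by a measurement reversal (MR) [4,5]. Singh, Gaikwad, Arvind and Dorai [6] realized it on a four-qubit NMR processor, using the duality quantum algorithm for the non-unitary steps. Their analysis and data display its cost: the protected subensemble shrinks to nothing as the fidelity tends to one. Feed-forward [7], dual-rail encoding [8] and probabilistic error correction [9,10] offer other compromises, and the best recovery for a given code can be found by semidefinite programming [10]. Such optimizations do not limit what larger codes can do.

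Limits valid for every number of qubits have recently been found for $p\ge1/2$. Ahmed and Smith [11] introduced fractional extendibility and a monogamy bound based on Kneser graphs. From it, Gamal *et al.* [12] and Castro-Landolt, Ahmed and Smith [13] showed that a qubit scheme that never discards a run has entanglement fidelity at most $(1+\eta)/2$, and that this value is optimal. It also follows from these works that a scheme with perfect fidelity succeeds with probability at most $\eta$. We regard both end points as known.

A filtering experiment accepts both some loss and some error. For this regime the standard bounds leave a wide gap. Replacing every discarded run by a maximally mixed qubit and applying the deterministic bound restricts the fidelity only when $P>(1+2\eta)/3$. The bound for integer extendibility [14,15] can be applied to each pattern of successful decoders. This gives the exact answer when $1/\eta$ is an integer, but otherwise gives no restriction for $\eta<P\le1/\lfloor1/\eta\rfloor$.

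In this study we determine the entire trade-off, for every $p\ge1/2$ and every dimension, up to a small explicit factor in the infidelity. The proof starts from a spectral inequality of the kind used in Ref. [11], which goes back to the Hoffman–Lovász bound [16,17]. We add two steps. The first evaluates the inequality on an optimal input state, which controls the terms caused by postselection. The second conditions on the failure of one decoder, which carries a bound at $1/\eta-1$ to a sharper bound at $1/\eta$. The work is entirely analytical.

Section II defines the schemes, states the result and gives a scheme that attains the curve. Section III proves the bound and compares it with WM+MR. Section IV contains concluding remarks.

## II. Heralded state protection against amplitude damping

### A. Action of the amplitude damping channel

Let $\eta=1-p>0$ be the probability that an excitation survives. The AD channel $\mathcal N_\eta$ takes a qubit $A$ to an output $B$ and an environment $E$ through the isometry

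$$
V|0\rangle=|00\rangle_{BE},\qquad V|1\rangle=\sqrt\eta\,|10\rangle_{BE}+\sqrt{1-\eta}\,|01\rangle_{BE}. \tag{1}
$$

Its Kraus operators are $E_0=\mathrm{diag}(1,\sqrt\eta)$ and $E_1=\sqrt p\,|0\rangle\langle1|$. For a relaxation rate $\gamma$ and a storage time $t$, we have $\eta=e^{-\gamma t}$.

### B. General protection schemes and the optimal trade-off

A scheme for protecting a $d$-level system, $d\ge2$, has three stages.

- *Encoding.* An instrument $\{\mathcal E_x\}$ maps the system to $n$ qubits and produces a classical record $x$. It may discard the run, so $\sum_x\mathcal E_x$ need only be trace non-increasing.
- *Storage.* Each qubit undergoes $\mathcal N_\eta$, and the record is kept intact. No control is applied during this stage.
- *Decoding.* A completely positive, trace non-increasing map $\mathcal D_x$ returns a $d$-level system or discards the run.

The accepted runs are described by $\Lambda=\sum_x\mathcal D_x\circ\mathcal N_\eta^{\otimes n}\circ\mathcal E_x$. Let $\Phi$ be the projector onto the maximally entangled state of the system and a $d$-level reference $R$. Define

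$$
P=\mathrm{Tr}[(\mathrm{id}\otimes\Lambda)(\Phi)],\quad S=\mathrm{Tr}[\Phi\,(\mathrm{id}\otimes\Lambda)(\Phi)],\quad \nu=P-S,\quad F=S/P. \tag{2}
$$

Thus $P$ is the average success probability and $F$ is the entanglement fidelity of the accepted runs. A random unitary from a 2-design can be applied before encoding, recorded in $x$ and undone afterwards. This leaves $P$ and $F$ unchanged. Every pure input then succeeds with probability $P$ and has state fidelity $(dF+1)/(d+1)$ [18].

Let $F^*(P)$ be the supremum of $F$ over all schemes with success probability $P$, with no restriction on $n$.

**Theorem.** *Let $0<\eta\le1/2$ and $k=1/\eta$. Then $F^*(P)=1$ for $0<P\le\eta$. For $\eta\le P\le1$,*

$$
\frac1{1+\delta}\Big(1-\frac1d\Big)\Big(1-\frac\eta P\Big)\;\le\;1-F^*(P)\;\le\;\Big(1-\frac1d\Big)\Big(1-\frac\eta P\Big). \tag{3}
$$

*Here $\delta=0$ if $k$ is an integer. Otherwise, with $s=k-\lfloor k\rfloor+2\in(2,3)$,*

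$$
\delta=\Big(1-\sqrt{1-1/d}\Big)^2\,(s-1)\prod_{i=0}^{d-1}\frac{s+i}{k+i}. \tag{4}
$$

The product is at most one, so $\delta<3-2\sqrt2<0.172$. Equation (4) also gives $\delta=O(\eta^d)$ at fixed $d$, and $\delta=O(d^{-2})$ uniformly in $\eta$. For a qubit, $\delta<2.1\,\eta^2$.

### C. The WM+MR protocol

The protocol of Ref. [6] has $n=1$ and $d=2$. Its filters are $K_{WM}=\mathrm{diag}(1,\sqrt{1-w})$ and $K_{MR}=\mathrm{diag}(\sqrt{1-w_r},1)$, with $1-w_r=\eta(1-w)$. The Kraus operators of $\Lambda$ are

$$
\sqrt{\eta(1-w)}\;I\qquad\text{and}\qquad\sqrt{\eta p}\,(1-w)\,|0\rangle\langle1|.
$$

Hence $S=\eta(1-w)$ and $\nu=\eta p(1-w)^2/2$. Eliminating $w$ gives

$$
P_{\rm WM+MR}=\frac{2\eta\,(1-F)}{p\,F^2}, \tag{5}
$$

which vanishes as $F\to1$.

### D. A scheme that attains the curve

Take $n=d$ qubits. Let $|v\rangle$ be their ground state, and let $|e_i\rangle$, $0\le i<d$, be the state in which only qubit $i$ is excited. For $0\le\phi\le\pi/2$, put $\tau=\cos^2\phi+\eta\sin^2\phi$ and $N=\tau+(d-1)\eta$. Define

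$$
\begin{aligned}
A_0&=\frac1{\sqrt N}\Big[\big(\cos\phi\,|v\rangle+\sqrt\eta\sin\phi\,|e_0\rangle\big)\langle0|+\sqrt\eta\sum_{i\ge1}|e_i\rangle\langle i|\Big],\\
L_0&=|0\rangle\big(\cos\phi\,\langle v|+\sin\phi\,\langle e_0|\big)+\sum_{i\ge1}|i\rangle\langle e_i|.
\end{aligned} \tag{6}
$$

Let $T$ be the cyclic shift of the $d$ basis states. For $x=0,\dots,d-1$, the encoder has Kraus operator $A_x=A_0T^x$ and the decoder has Kraus operator $L_x=T^{-x}L_0$.

Since $A_0^\dagger A_0=\mathrm{diag}(\tau,\eta,\dots,\eta)/N$, we have $\sum_xA_x^\dagger A_x=I$. The encoder is therefore a weak measurement with all outcomes kept. Since $L_0L_0^\dagger=I$, the decoder is a valid filter.

For $x=0$, the Kraus operators of $\Lambda$ are

$$
\frac{\mathrm{diag}(\tau,\eta,\dots,\eta)}{\sqrt N},\qquad
\sqrt{\frac{\eta p}N}\,\sin\phi\cos\phi\,|0\rangle\langle0|,\qquad
\sqrt{\frac{\eta p}N}\,\cos\phi\,|0\rangle\langle i|\quad(i\ge1).
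$$

They correspond to no decay, decay of qubit 0, and decay of qubit $i$. The other values of $x$ give their conjugates by $T^x$, which contribute equally to $P$ and $S$.

Put $\Delta=\eta p\sin^2\phi\cos^2\phi/N$. Using $p\cos^2\phi=\tau-\eta$, we find

$$
P=\frac{\tau^2+(d-1)\eta^2+(d-1)\eta(\tau-\eta)}N+\Delta=\tau+\Delta,\qquad dS=N+\Delta .
$$

Therefore

$$
dS=P+(d-1)\eta,\qquad\text{that is,}\qquad 1-F=\Big(1-\frac1d\Big)\Big(1-\frac\eta P\Big). \tag{7}
$$

As $\phi$ goes from $\pi/2$ to $0$, $P$ goes continuously from $\eta$ to $1$. Smaller values of $P$ with $F=1$ are obtained by discarding runs at random. This proves the achievability statements of the theorem.

For a qubit, $\phi=\pi/2$ is the dual-rail code [8] and $\phi=0$ is the feed-forward scheme of Refs. [7,12]. Random switching between these two known schemes also gives Eq. (7). The new content of the theorem is that no scheme, however large, does appreciably better.

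## III. Optimality of the scheme

Put $\mu=1/(d-1)$. Given $n$, a decoder $\mathcal D$ and a positive operator $\omega$ on $RA^n$, let $S(\omega)$ and $\nu(\omega)$ be the expectations of $\Phi$ and $I-\Phi$ in $(\mathrm{id}\otimes\mathcal D\circ\mathcal N_{1/k}^{\otimes n})(\omega)$.

We call $\varepsilon\ge0$ *admissible for* $k\ge1$ if

$$
S(\omega)-(\mu+\varepsilon)\,\nu(\omega)\le\frac{\mathrm{Tr}\,\omega}{k} \tag{8}
$$

for all $n$, $\mathcal D$ and $\omega$. Clearly $\varepsilon=0$ is admissible for $k=1$. Our task is to find small admissible values for $k\ge2$.

In Secs. III A–III D we fix $k\ge2$, $n$ and $\mathcal D$, and write

$$
\eta=\frac1k,\qquad\eta'=\frac\eta{1-\eta}=\frac1{k-1}\le1 .
$$

### A. Running a second decoder on the environment

Let $W:E\to B'C$ be the isometry (1) with $\eta'$ in place of $\eta$. Then $WV|0\rangle=|000\rangle$ and

$$
WV|1\rangle=\sqrt\eta\,\big(|100\rangle+|010\rangle\big)+\sqrt{1-2\eta}\,|001\rangle
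$$

on $BB'C$. The range of $WV$ is thus invariant under the swap $\mathbb S$ of $B$ and $B'$.

Consider the Hermitian operator $K=W^\dagger\,\mathbb S\,W$ on $BE$. In the basis $|00\rangle,|10\rangle,|01\rangle,|11\rangle$,

$$
K=\begin{pmatrix}1&0&0&0\\0&0&\sqrt{\eta'}&0\\0&\sqrt{\eta'}&1-\eta'&0\\0&0&0&\eta'\end{pmatrix}. \tag{9}
$$

It equals the identity on the range of $V$, and its other two eigenvalues are $\pm\eta'$. Consequently $K^{\otimes n}$ is the identity on the range of $V^{\otimes n}$ and has norm at most $\eta'$ on the orthogonal complement.

Next we dilate the decoder. If its Kraus operators are $D_1,\dots,D_m$, define the isometry

$$
\Omega=\Big(\sum_jD_j\otimes|j\rangle\Big)\oplus\Big(I-\sum_jD_j^\dagger D_j\Big)^{1/2}
$$

from $B^n$ to $\hat B=(\mathbb C^d\otimes\mathbb C^m)\oplus B^n$. Let $Q$ project onto the first summand, which represents acceptance. On $R\hat B$ define three orthogonal projectors that sum to the identity:

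- $\Pi_g$, equal to $\Phi\otimes I_m$ on the first summand and zero on the second (accepted and good);
- $\Pi_b=Q-\Pi_g$ (accepted and bad);
- $\Pi_f=I-Q$ (failed).

The projectors $Q$ and $\Pi_f$ act trivially on $R$.

Let $U=\Omega_BV^{\otimes n}$ and $\hat W=\Omega_{B'}W^{\otimes n}$. The second isometry runs a copy of the decoder on $B'^n$, with output $\hat B'$. Let $\hat{\mathbb S}$ swap $\hat B$ and $\hat B'$. Evaluating both sides on product vectors shows that

$$
\Omega_{B'}^\dagger\,\hat{\mathbb S}\,\Omega_{B'}=\Omega_B\,\mathbb S^{\otimes n}\,\Omega_B^\dagger .
$$

Hence

$$
\hat K:=\hat W^\dagger\,\hat{\mathbb S}\,\hat W=\Omega_BK^{\otimes n}\Omega_B^\dagger .
$$

This operator is the identity on the range of $J=UU^\dagger$, and is at least $-\eta'$ on its complement. Since $(1-\eta)\eta'=\eta$, the operator $M=\eta I+(1-\eta)\hat K$ satisfies

$$
M-J\ge0,\qquad(M-J)\,U=0. \tag{10}
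$$

For a unit vector $|\psi\rangle$ on $RA^n$, put $|\chi\rangle=U|\psi\rangle$ and $|\Psi\rangle=\hat W|\chi\rangle$. The state $|\Psi\rangle$ is invariant under $\hat{\mathbb S}$. We write $\langle\cdot\rangle$ for expectations in $|\Psi\rangle$, and use a prime for an operator moved from $R\hat B$ to $R\hat B'$.

Operators on $R\hat B$ commute with $\hat W$. For Hermitian $X$ and $Y$ on $R\hat B$ we therefore have

$$
\langle\chi|XMY|\chi\rangle=\eta\,\langle XY\rangle+(1-\eta)\,\langle XY'\rangle. \tag{11}
$$

Finally, the standard overlap identity for two maximally entangled projectors that share $R$ reads $\Pi_g\Pi_g'\Pi_g=d^{-2}\,\Pi_gQ'$. It implies $\|\Pi_g\Pi_g'\|\le1/d$. Because $Q'$ commutes with $\Pi_g$ and $Q$ commutes with $\Pi_g'$,

$$
\Pi_g\Pi_g'=(\Pi_gQ')\,(\Pi_g\Pi_g')\,(Q\Pi_g').
$$

The Cauchy–Schwarz inequality and the swap symmetry then give

$$
\mathrm{Re}\,\langle\Pi_g\Pi_g'\rangle\le\frac1d\sqrt{\langle\Pi_gQ'\rangle\langle Q\Pi_g'\rangle}=\frac1d\,\langle\Pi_gQ'\rangle. \tag{12}
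$$

### B. An inequality for the optimal input

Fix $\varepsilon\ge0$ and put $\kappa=\mu+\varepsilon$. Let $\lambda$ be the largest eigenvalue of $U^\dagger(\Pi_g-\kappa\Pi_b)U$. For the given $n$ and $\mathcal D$, Eq. (8) is equivalent to $\lambda\le\eta$.

Choose $|\psi\rangle$ to be a corresponding unit eigenvector, and define

$$
|g\rangle=\Pi_g|\chi\rangle,\qquad|b\rangle=\Pi_b|\chi\rangle,\qquad|f\rangle=\Pi_f|\chi\rangle,\qquad|y\rangle=|g\rangle-\mu|b\rangle .
$$

Until Sec. III E, the symbols $S$, $\nu$ and $1-P$ denote the squared norms of $|g\rangle$, $|b\rangle$ and $|f\rangle$. In particular $S=\lambda+\kappa\nu\ge\lambda$.

The eigenvalue equation says that $J(|g\rangle-\kappa|b\rangle)=\lambda|\chi\rangle$. Put $\beta=\langle b|J|b\rangle\ge0$. Using $|g\rangle+|b\rangle+|f\rangle=|\chi\rangle=J|\chi\rangle$, we obtain

$$
\begin{aligned}
J|y\rangle&=\lambda|\chi\rangle+\varepsilon J|b\rangle,\\
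\langle g|J|b\rangle&=\lambda\nu+\kappa\beta,\\
\langle f|J|b\rangle&=(1-\lambda)\nu-(1+\kappa)\beta .
\end{aligned} \tag{13}
$$

For vectors $u$ and $u'$, define

$$
(u,u')=\mathrm{Re}\,\langle u|(M-J)|u'\rangle .
$$

By Eq. (10), this real symmetric form is positive semidefinite and $(\chi,u)=0$ for every $u$. Hence

$$
(g+b,u)=-(f,u). \tag{14}
$$

Since $\Pi_g-\mu\Pi_b=(1+\mu)(\Pi_g-Q/d)$, Eqs. (11) and (12) give $\mathrm{Re}\,\langle g|M|y\rangle\le\eta S$. Equation (13) gives $\langle g|J|y\rangle=\lambda S+\varepsilon(\lambda\nu+\kappa\beta)$. Together these yield

$$
(\lambda-\eta)\,S+\varepsilon\,(\lambda\nu+\kappa\beta)+(g,y)\le0. \tag{15}
$$

Postselection can make the term $(g,y)$ negative. The next two subsections bound it from below in two different ways.

### C. A bound for every $k\ge2$

**Lemma 1.** *Let $\sigma=\sqrt{1+\mu}-1$. Then $\varepsilon=\sigma^2(k-1)$ is admissible for every $k\ge2$.*

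*Proof.* Because $\mu=2\sigma+\sigma^2$, we can complete a square and use Eq. (14):

$$
(g,y)=(g-\sigma b,\,g-\sigma b)-\sigma^2(g+b,b)\ \ge\ \sigma^2(f,b).
$$

The projectors $\Pi_f$ and $\Pi_b'$ commute, so Eq. (11) gives

$$
\langle f|M|b\rangle=(1-\eta)\langle\Pi_f\Pi_b'\rangle\ge0 .
$$

By Eq. (13), it follows that $(f,b)\ge-(1-\lambda)\nu$. We insert this into Eq. (15) and drop the term $\varepsilon\kappa\beta\ge0$:

$$
(\lambda-\eta)S+\nu\,\big[\varepsilon\lambda-\sigma^2(1-\lambda)\big]\le0 .
$$

For $\varepsilon=\sigma^2(k-1)$, the bracket equals $k\sigma^2(\lambda-\eta)$. Thus

$$
(\lambda-\eta)\,(S+k\sigma^2\nu)\le0 .
$$

If $\lambda>\eta$, then $S\ge\lambda>0$ and the left side is positive. Hence $\lambda\le\eta$. ∎

### D. Sharpening the bound by conditioning on failure

When the first decoder fails, the second still sees an AD channel, whose survival probability is $1/(k-1)$. This gives a recursion.

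**Lemma 2.** *Let $k\ge2$. If $\varepsilon'$ is admissible for $k-1$, then*

$$
\varepsilon=\frac{k-1}{k+d-1}\,\varepsilon'
$$

*is admissible for $k$.*

*Proof.* We have $(1+\mu)|g\rangle=|y\rangle+\mu(|g\rangle+|b\rangle)$ and $\mu/(1+\mu)=1/d$. By Eq. (14),

$$
(g,y)=\frac{(y,y)}{1+\mu}-\frac{(f,y)}d\ \ge\ -\frac{(f,y)}d. \tag{16}
$$

The operator $\omega=\mathrm{Tr}_{\hat B}\big(\Pi_f|\chi\rangle\langle\chi|\big)$ on $RE^n$ is positive and has trace $1-P$. The system $\hat B'$ is obtained from $E^n$ by applying $\mathcal N_{\eta'}^{\otimes n}$ and then the decoder. Applying Eq. (8) for $k-1$ to $\omega$ gives

$$
\langle\Pi_f\Pi_g'\rangle-(\mu+\varepsilon')\,\langle\Pi_f\Pi_b'\rangle\le\eta'(1-P).
$$

Moreover, $\langle\Pi_f\Pi_b'\rangle\le\langle\Pi_b'\rangle=\nu$. Equation (11) therefore gives

$$
\langle f|M|y\rangle=(1-\eta)\,\big\langle\Pi_f(\Pi_g'-\mu\Pi_b')\big\rangle\le\eta(1-P)+(1-\eta)\,\varepsilon'\nu. \tag{17}
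$$

From Eq. (13),

$$
\langle f|J|y\rangle=\lambda(1-P)+\varepsilon\big[(1-\lambda)\nu-(1+\kappa)\beta\big]. \tag{18}
$$

Substituting Eqs. (16)–(18) into Eq. (15), we obtain

$$
(\lambda-\eta)\Big[S+\frac{1-P}d\Big]
+\varepsilon\beta\Big[\kappa-\frac{1+\kappa}d\Big]
+\nu\Big[\varepsilon\Big(\lambda+\frac{1-\lambda}d\Big)-\frac{(1-\eta)\varepsilon'}d\Big]\le0. \tag{19}
$$

Suppose that $\lambda>\eta$. The first term is positive, since $S\ge\lambda$. The second is nonnegative, since $\kappa\ge\mu$. The third bracket is nondecreasing in $\lambda$ and vanishes at $\lambda=\eta$ for the stated $\varepsilon$, so the third term is also nonnegative. This contradicts Eq. (19). Hence $\lambda\le\eta$. ∎

### E. Proof of the theorem

If $k$ is an integer, we start from $\varepsilon=0$ at $k=1$. Repeated use of Lemma 2 shows that $\varepsilon=0$ is admissible for $k$.

Otherwise, we apply Lemma 1 at $s$ and then Lemma 2 a total of $r=\lfloor k\rfloor-2$ times. This shows that

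$$
\varepsilon=\sigma^2(s-1)\prod_{j=0}^{r-1}\frac{s+j}{s+j+d}=\sigma^2(s-1)\prod_{i=0}^{d-1}\frac{s+i}{k+i}
$$

is admissible for $k=s+r$. Since $\sigma^2/(1+\mu)=\big(1-\sqrt{1-1/d}\,\big)^2$, in both cases we have $\varepsilon=(1+\mu)\delta$.

Now take an arbitrary scheme, with $P$, $S$ and $\nu$ as in Eq. (2). Apply Eq. (8) to $\omega_x=(\mathrm{id}\otimes\mathcal E_x)(\Phi)$ and the decoder $\mathcal D_x$, and sum over $x$. Since $\sum_x\mathrm{Tr}\,\omega_x\le1$, we obtain $S-(\mu+\varepsilon)\nu\le\eta$. With $S=P-\nu$, this is

$$
P-\eta\le(1+\mu)(1+\delta)\,\nu. \tag{20}
$$

Dividing by $P$, and using $\nu/P=1-F$ and $1/(1+\mu)=1-1/d$, gives the left inequality of Eq. (3). The remaining statements were proved in Sec. II D. ∎

### F. Comparison with WM+MR, and other noise

For a qubit and a target fidelity $F\ge(1+\eta)/2$, the theorem places the optimal success probability in the interval

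$$
\frac\eta{1-2(1-F)}\ \le\ P^*(F)\ \le\ \frac\eta{1-2(1+\delta)(1-F)}. \tag{21}
$$

The lower value needs two damped qubits and one classical bit. It exceeds the WM+MR value for every $w$, because $P_{\rm WM+MR}=S/F\le\eta/F$.

Reference [6] used $\gamma=0.5\ \mathrm s^{-1}$ and times up to $5$ s, so $p\ge1/2$ for all $t\ge1.39$ s. Table I evaluates Eqs. (4), (5) and (21) at three such times. At $t=5$ s, the optimal scheme keeps about 46 times as many runs as WM+MR at the same fidelity.

**Table I.** Success probabilities for a qubit at $F=0.99$, from the closed formulas, for ideal operations.

| $t$ (s) | $p$ | $\delta$ | WM+MR | Scheme of Sec. II D | Upper bound for all schemes |
|---|---|---|---|---|---|
| 2 | 0.632 | 0.147 | 0.0119 | 0.37539 | 0.37652 |
| 3 | 0.777 | 0.045 | 0.0059 | 0.22768 | 0.22789 |
| 5 | 0.918 | 0.0044 | 0.0018 | 0.08376 | 0.08377 |

*Thermal noise and dephasing.* Generalized amplitude damping of strength $p$ is a mixture of $\mathcal N_\eta$ and its conjugate by a bit flip. Dephasing is a mixture of unitaries. With either or both present, the $n$-qubit noise is a mixture of copies of $\mathcal N_\eta^{\otimes n}$ preceded and followed by unitaries. These unitaries can be absorbed into $\omega$ and $\mathcal D$, and Eq. (8) is linear in the channel. The lower bound on the infidelity therefore holds at any temperature and with any added dephasing. We do not claim that it is attained there.

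*Erasure.* The scheme of Sec. II D with $\phi=\pi/2$ turns damped qubits into an erasure channel of any finite dimension with survival probability $\eta$. The lower bound thus applies to erasure channels too. Direct transmission gives $P=\eta$ and $F=1$. The codes of Ref. [13] give $P=1$ and $F\to\eta+(1-\eta)/d$ as the block length grows. Random switching between the two approaches Eq. (7), so the whole theorem holds for the $d$-dimensional erasure channel.

*Weak damping.* The assumption $p\ge1/2$ is needed. For $\eta>1/2$, the erasure channel just described can carry the shares of a quantum threshold scheme, in which any majority of an odd number of shares recovers the state [19]. This gives $F=1$ with $P\to1$.

## IV. Concluding remarks

We have determined the trade-off between fidelity and success probability for protecting a quantum state against amplitude damping of strength $p\ge1/2$. The bound holds for every number of qubits and every choice of operations before and after the noise.

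The vanishing yield of WM+MR can be avoided with one more qubit. Beyond that point, larger codes bring little. The infidelity of the $d$-qubit scheme is less than 1.172 times the optimum, and the excess falls as $\eta^d$ at strong damping.

We have not proved that the scheme is exactly optimal when $1/\eta$ is not an integer, and we know of no scheme that beats it. Lemma 2 reduces the question to one interval: if $\varepsilon=0$ is admissible for all $2<k<3$, then Eq. (7) is the exact trade-off for every $p\ge1/2$. Schemes that intervene during storage lie outside our model, and an experimental test of the scheme of Sec. II D remains to be done.
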